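\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\vdt}{\mathcal{V}_{\mathrm{dist}}}
\newcommand{\ad}{\mathcal{A}_{\mathrm{dist}}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bX}{\mathbf{X}}
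\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\ba}{\bm{\alpha}}
\newcommand{\hX}{\widehat{\mathbf{X}}}
\newcommand{\ha}{\widehat{\bm{\alpha}}}
\newcommand{\eps}{\varepsilon}

\title[A duality proof for distributed controls]{A duality proof that distributed stochastic controls are approximately optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Jackson and Lacker. It bounds the cost of letting each agent see only its own state, in a convex stochastic control problem with $n$ cooperating agents. We obtain the theorem in full, with the cross-derivatives of the costs measured in $L^2$ along the same reference process, and with a slightly smaller constant. The comparison of the two problems rests on one convex duality inequality and the Pythagorean theorem. It uses no Hamilton-Jacobi equation, no calculus on spaces of measures, and no derivative of the value function beyond the first.
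\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Suppose that $n$ agents steer $\R^d$-valued states $\bX=(X^1,\ldots,X^n)$ according to
\begin{equation}\label{eq:state}
dX^i_s=\alpha^i(s,\bX_s)\,ds+dW^i_s,\qquad s\in[t,T],\qquad \bX_t\sim\bm m,
\end{equation}
where the Brownian motions $W^i$ are independent and $\bm m=m^1\otimes\cdots\otimes m^n$ is a product measure. Their common aim is to minimize the convex cost
\begin{equation}\label{eq:cost}
\sJ(t,\bm m,\ba):=\E\bigg[\int_t^T\bigg(\frac1n\sum_{i=1}^nL^i\big(X^i_s,\alpha^i(s,\bX_s)\big)+F(\bX_s)\bigg)ds+G(\bX_T)\bigg].
\end{equation}
Two classes of feedback controls will be compared.

\medskip\noindent\textbf{Full-information controls:} each $\alpha^i$ may depend on all $n$ states. The value is $\cv(t,\bm m)$.

\medskip\noindent\textbf{Distributed controls:} $\alpha^i$ may depend only on $(s,x^i)$. The value is $\vdt(t,\bm m)$.

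\subsection{The gap between the two problems}

The main theorem of Jackson and Lacker \cite[Theorem 4.5]{JL} has the form
\begin{equation}\label{eq:intro}
0\le\vdt(t,\bm m)-\cv(t,\bm m)\le Cn\sum_{i<j}\bigg((T-t)\E|D_{ij}G(\hX_T)|^2+\int_t^T(s-t)\E|D_{ij}F(\hX_s)|^2\,ds\bigg).
\end{equation}
The constant $C$ is explicit and dimension-free. The reference process $\hX$ is obtained from the optimally controlled dynamics by averaging the other agents out of the gradient of the value function. From \eqref{eq:intro} they deduce the rate $1/n$ for displacement convex mean field control, as well as rates for interactions on graphs. Their result extends a bound of Lacker, Mukherjee and Yeung \cite{LMY} for the case $F=0$, $L^i(x,a)=|a|^2/2$.

The proof in \cite{JL} starts from a classical solution $V$ of the Hamilton-Jacobi-Bellman equation. It lifts $V$ to $\sP_2(\R^d)^n$ and applies a verification theorem on that space. The resulting error is then differentiated in time, by applying It\^o's formula to $D_iV$ and to its conditional expectation. This requires third derivatives of $V$, which are supplied by Schauder estimates and a mollification argument. Our purpose is to prove \eqref{eq:intro} without any of these steps. The precise statement is Theorem \ref{thm:main}.

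\subsection{Comparing the control problems}

The idea is easiest to see when $F=0$ and $L^i(x,a)=|a|^2/2$. Write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and $\Pi$ for the orthogonal projection which conditions the $i$th coordinate of a random vector on the initial state and noise of agent $i$. Let
\[
\bP_s=nDV(s,\hX_s),\qquad \bY_s=\E[nDG(\hX_T)\,|\,\F_s],\qquad \eps(s)=\frac12\int_s^T\|\bY_r-\Pi\bP_r\|^2\,dr.
\]
The process $\hX$ has drift $-\Pi\bP$. A tangent inequality for the cost (Lemma \ref{lem:duality}) tells us two things at once. First, this drift is optimal up to $\eps(t)/n$. Second, $\bY_s$ is an $\eps(s)$-subgradient of $nV(s,\cdot)$ at $\hX_s$, in the mean. Since $nDV$ is $C_S$-Lipschitz for an explicit constant $C_S$, the second fact forces $\|\bY_s-\bP_s\|^2\le2C_S\eps(s)$. By Pythagoras,
\[
-2\eps'(s)=\|\bY_s-\Pi\bY_s\|^2+\|\Pi(\bY_s-\bP_s)\|^2\le\|\bY_s-\Pi\bY_s\|^2+2C_S\eps(s).
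\]
Gronwall's inequality absorbs the last term. The remaining term involves $DG$ rather than $DV$, and the Poincar\'e inequality bounds it by the cross-derivatives of $G$. We never need to know how $DV(s,\hX_s)$ evolves in time.

\subsection{Related work and scope}

Three ingredients come from \cite{JL}: the process $\hX$, the use of convexity and semiconcavity of $V$, and the final appeal to a Poincar\'e inequality. We prove what we need about each of them. The process $\hX$ is akin to the independent projections studied in \cite{Lacker}.

Lemma \ref{lem:duality} is Arrow's sufficiency argument \cite{AK} with the error term retained, and may be read as an instance of Bismut's weak duality \cite{Bismut}. See \cite{Zhou} for related sufficient conditions for near-optimality. That an approximate subgradient of a smooth convex function is close to the gradient is a standard fact of convex optimization; compare \cite[Theorem 2.1.5]{Nesterov}. Our contribution is to see that these two facts, joined by the orthogonal splitting above, give a closed inequality for the duality gap along $\hX$.

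The closest earlier argument is the proof of \cite[Theorem 4.9]{JL}, which also combines convexity with conditioning on one agent's information. It compares the optimizers of the two problems through their forward-backward systems, and does not give an estimate along $\hX$. Comparisons of equilibria in games appear in \cite{CJR}. Devey \cite{Devey} adapts the Hamilton-Jacobi method of \cite{JL} to interactions through the controls.

We treat the general theorem only. For quadratic $L^i$, the separate refinement \cite[Corollary 4.7]{JL} removes the exponential factor from the constant, and we do not reprove it.

\subsection{Organization of the paper}

Section \ref{se:notation} fixes notation and lists the results we quote. Section \ref{se:problems} sets up the control problems and records the basic properties of $V$. Section \ref{se:main} states and proves the theorem. The new argument is in Sections \ref{se:duality} and \ref{se:proof}.

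\section{Notation and preliminaries}\label{se:notation}

\subsection{Probabilistic set-up}

Bold letters denote elements $\bx=(x^1,\ldots,x^n)$ of $(\R^d)^n$. We write $D_i$ for the gradient in $x^i$ and $D_{ij}$ for the corresponding $d\times d$ block of the Hessian. The symbol $|\cdot|$ is the Euclidean or Frobenius norm, and $\sL(Z)$ is the law of $Z$. An element $\bm m$ of $\sP_2(\R^d)^n$ is identified with a product measure.

Fix $t\in[0,T]$ and $\bm m\in\sP_2(\R^d)^n$. Let $\bm\xi\sim\bm m$ be independent of $\bW=(W^1,\ldots,W^n)$, a standard Brownian motion in $(\R^d)^n$. Up to null sets, let
\[
\F_s=\sigma(\bm\xi,\bW_r:r\le s),\qquad \G^i=\sigma(\xi^i,W^i_r:r\le T).
\]
We write $L^2(\F_s)$ for the space of square-integrable $\F_s$-measurable random vectors in $(\R^d)^n$, with $\langle\bZ,\bZ'\rangle=\E[\bZ\cdot\bZ']$ and norm $\|\cdot\|$.

A square-integrable random vector $Z$, or its law, satisfies the \emph{Poincar\'e inequality} with constant $c$ if $\Var(\varphi(Z))\le c\,\E|D\varphi(Z)|^2$ for every $C^1$ function $\varphi$ with bounded gradient. By truncation, it suffices to test bounded $\varphi$.

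\subsection{Results from the literature}

We quote four classical facts.
\begin{enumerate}[(F1)]
\item \cite[Theorem 4.21]{CD}. Let $b(s,x,\nu)$ be Borel, Lipschitz in $(x,\nu)$ uniformly in $s$ (with the quadratic Wasserstein distance for $\nu$), and bounded in $s$ at $(0,\delta_0)$. Then $dX_s=b(s,X_s,\sL(X_s))ds+dW_s$ has a unique square-integrable strong solution from any square-integrable initial state.
\item \cite[Proposition 4.1.1]{BGL}. The Gaussian law $N(0,\tau I)$ satisfies the Poincar\'e inequality with constant $\tau$.
\item \cite{Ver}. If $a$ is bounded and Borel, then $dX_r=a(r,X_r)dr+dW_r$ has a strong solution, and it is pathwise unique.
\item \cite[Theorem 4.6]{Gy}. On any filtered space, let $dX_r=\beta_r\,dr+dW_r$ with $\beta$ bounded and progressive and with a deterministic initial state. There is a bounded Borel $a$ with $a(r,X_r)=\E[\beta_r\,|\,X_r]$ for a.e.\ $r$, and the equation in (F3) has a weak solution with the same one-time marginals as $X$.
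\end{enumerate}
The last two serve only to identify the feedback and open-loop values, an equivalence which \cite{JL} also uses.

\section{The control problems and their value functions}\label{se:problems}

Let $H^i(x,p)=\sup_{a\in\R^d}(-a\cdot p-L^i(x,a))$. The following is in force from now on.

\begin{assumption}\label{as:main}
The functions $F$, $G$ and $L^i$ are convex and bounded from below. The functions $F$, $G$, $L^i$ and $H^i$ are $C^2$ with bounded second derivatives.
\end{assumption}

This is \cite[Assumption 3.1]{JL} with two conditions dropped, namely local H\"older continuity of $D^2G$ and a strong convexity condition on $L^i$. Choose $C_F,C_G$ so that $D^2F\le(C_F/n)I$ and $D^2G\le(C_G/n)I$. Let $\|D_{pp}H\|_\infty$, $\|D_{xp}H\|_\infty$ and $\|D_{xx}L\|_\infty$ be the suprema of the operator norms of these matrices, over all arguments and all $i$. We set
\[
\Lambda=\|D_{pp}H\|_\infty,\qquad \mu=\|D_{xp}H\|_\infty,\qquad C_S=C_G+T(\|D_{xx}L\|_\infty+C_F).
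\]

\subsection{Feedback controls}

Let $\sA$ be the set of Borel maps $\ba$ for which \eqref{eq:state} has a unique strong solution, with square-integrable drift, from every initial time and every law in $\sP_2(\R^d)^n$. Let $\ad$ consist of those $\ba\in\sA$ with $\alpha^i=\alpha^i(s,x^i)$ for each $i$. Define
\[
\cv(t,\bm m)=\inf_{\ba\in\sA}\sJ(t,\bm m,\ba),\qquad \vdt(t,\bm m)=\inf_{\ba\in\ad}\sJ(t,\bm m,\ba),\qquad V(s,\bx)=\cv(s,\delta_{\bx}).
\]
It is convenient to multiply all costs by $n$. We put
\[
U=nV,\quad f=nF,\quad g=nG,\quad L(\bx,\mathbf a)=\sum_{i=1}^nL^i(x^i,a^i),\quad H(\bx,\mathbf p)=\sum_{i=1}^nH^i(x^i,p^i).
\]
The supremum defining $H(\bx,\mathbf p)$ is attained at $-D_pH(\bx,\mathbf p)$. Also, $H$ is concave in $\bx$, because $-H(\cdot,\mathbf p)$ is a partial infimum of a jointly convex function.

\subsection{Open-loop controls}

An open-loop control is a progressive process $\ba$ with $\int_0^T\|\ba_r\|^2dr<\infty$. For $\bm\zeta\in L^2(\F_s)$, set
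\[
J_s(\bm\zeta,\ba)=\E\bigg[\int_s^T\big(L(\bX_r,\ba_r)+f(\bX_r)\big)dr+g(\bX_T)\bigg],\qquad \bX_r=\bm\zeta+\int_s^r\ba_u\,du+\bW_r-\bW_s.
\]
The data grow at most quadratically, so $J_s$ is finite and continuous. Every feedback control induces an open-loop control, whose cost $J_t(\bm\xi,\cdot)$ is $n$ times \eqref{eq:cost}. The next lemma is standard; see \cite[Chapter IV]{FS} for arguments of this kind.

\begin{lemma}\label{lem:U}
For $s\in[0,T]$ and $\bm\zeta\in L^2(\F_s)$, we have
\begin{equation}\label{eq:ol}
\inf_{\ba}J_s(\bm\zeta,\ba)=\E\,U(s,\bm\zeta),
\end{equation}
the infimum being over open-loop controls. The function $U(s,\cdot)$ is convex with $C_S$-Lipschitz gradient. Moreover, $DU$ is Borel and $\sup_s|DU(s,0)|<\infty$.
\end{lemma}

\begin{proof}
Call the infimum $u_s(\bm\zeta)$. The functional $J_s$ is jointly convex, and $J_s(\bm\zeta,\ba)-\frac{C_S}{2}\|\bm\zeta\|^2$ is concave in $\bm\zeta$ for each $\ba$. Hence $u_s$ is convex and $u_s-\frac{C_S}2\|\cdot\|^2$ is concave. We also have $-C\le u_s(\bm\zeta)\le J_s(\bm\zeta,0)\le C(1+\|\bm\zeta\|^2)$ uniformly in $s$, so $u_s$ is continuous.

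Suppose that $\bm\zeta$ takes finitely many values. On each event $\{\bm\zeta=\bx\}$, use a nearly optimal feedback for $V(s,\bx)$. This gives $\le$ in \eqref{eq:ol}. For the converse we may take $\ba$ bounded, by continuity of $J_s$. Conditionally on $\{\bm\zeta=\bx\}$, (F4) provides a bounded feedback with the same state marginals. It belongs to $\sA$ by (F3), and by Jensen's inequality for $L(\bx',\cdot)$ it costs no more than $\ba$. Thus the conditional cost of $\ba$ is at least $U(s,\bx)$, and \eqref{eq:ol} holds for such $\bm\zeta$.

In particular $U(s,\bx)=u_s(\bx)$, and \eqref{eq:ol} extends to all $\bm\zeta$ by continuity. Both $U(s,\cdot)$ and $\frac{C_S}{2}|\cdot|^2-U(s,\cdot)$ are convex, so $DU(s,\cdot)$ exists and is $C_S$-Lipschitz. The uniform bounds on $u_s$ and convexity bound $DU(s,0)$. Finally, $U$ is an infimum of functions continuous in $(s,\bx)$, so $U$ and $DU$ are Borel.
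\end{proof}

\section{Near-optimality of distributed controls}\label{se:main}

\subsection{Statement of the main estimate}

The reference process of \cite{JL} is the solution on $[t,T]$ of
\begin{equation}\label{eq:Xhat}
d\widehat X^i_s=\widehat\alpha^i(s,\widehat X^i_s)\,ds+dW^i_s,\qquad \hX_t=\bm\xi,\qquad \widehat\alpha^i(s,x)=b^i(s,x,\sL(\hX_s)),
\end{equation}
where, for $\nu\in\sP_2((\R^d)^n)$,
\[
b^i(s,x,\nu)=-D_pH^i\bigg(x,\,n\int D_iV(s,y^1,\ldots,y^{i-1},x,y^{i+1},\ldots,y^n)\,\nu(d\by)\bigg).
\]
We will see that its coordinates are independent, so the drift is $-D_pH^i(\widehat X^i_s,n\E[D_iV(s,\hX_s)\,|\,\widehat X^i_s])$. Suppose that $\bm m$ satisfies the Poincar\'e inequality with a finite constant $c_P$; otherwise the bound below is empty. As in \cite{JL}, set
\[
\gamma=\mu+\Lambda C_S,\qquad C_P(\bm m)=c_Pe^{2\gamma T}+\int_0^Te^{2\gamma r}\,dr.
\]

\begin{theorem}\label{thm:main}
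Under Assumption \ref{as:main}, the control $\ha$ belongs to $\ad$, and
\[
0\le\vdt(t,\bm m)-\cv(t,\bm m)\le\sJ(t,\bm m,\ha)-\cv(t,\bm m)\le\sR(t,\bm m),
\]
where
\begin{align*}
\sR(t,\bm m)&=nK_t(\bm m)\sum_{1\le i<j\le n}\bigg((T-t)\E|D_{ij}G(\hX_T)|^2+\int_t^T(s-t)\E|D_{ij}F(\hX_s)|^2\,ds\bigg),\\
K_t(\bm m)&=\Lambda\,C_P(\bm m)\,(1+T-t)\,e^{(T-t)(\Lambda C_S+2\mu)}.
\end{align*}
\end{theorem}

The bound in \cite[Theorem 4.5]{JL} is the same, with $K_t(\bm m)$ replaced by
\[
\Lambda\,C_P(\bm m)\,e^{(T-t)(1+2\Lambda C_S+2\mu)}.
\]
This is at least $K_t(\bm m)$, so Theorem \ref{thm:main} contains that result.

\subsection{The reference process}

The Poincar\'e inequality in the next lemma is of a known type \cite{CG}. We prove it through the Euler scheme, in the manner of \cite{MT}.

\begin{lemma}\label{lem:Xhat}
Equation \eqref{eq:Xhat} has a unique strong solution, $\widehat X^i$ is $\G^i$-measurable, and $\ha\in\ad$. For each $s\in[t,T]$, the vector $\hX_s$ satisfies the Poincar\'e inequality with constant $C_P(\bm m)$.
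\end{lemma}

\begin{proof}
By Lemma \ref{lem:U}, $b^i$ is $\gamma$-Lipschitz in $x$ and $\Lambda C_S$-Lipschitz in $\nu$, and (F1) applies. With the law frozen, \eqref{eq:Xhat} consists of $n$ decoupled Lipschitz equations. This gives the measurability and, on setting $\ha=0$ before time $t$, the admissibility.

Three operations preserve Poincar\'e inequalities. Passing to an $L^2$ limit keeps the constant. Applying a $K$-Lipschitz map multiplies it by at most $K^2$, by the chain rule for a mollification of the map. Adding an independent $N(0,\tau I)$ vector adds at most $\tau$, by (F2) and the law of total variance. Now let $\tau=(s-t)/N$ and $t_k=t+k\tau$, and define
\[
\bZ_0=\bm\xi,\qquad \bZ_{k+1}=\bZ_k+\int_{t_k}^{t_{k+1}}\ha(r,\bZ_k)\,dr+\bW_{t_{k+1}}-\bW_{t_k}.
\]
Since $\ha(r,\cdot)$ is $\gamma$-Lipschitz, one step changes a Poincar\'e constant $c$ into at most $e^{2\gamma\tau}c+\tau$. So $\bZ_N$ has constant at most $c_Pe^{2\gamma N\tau}+\tau\sum_{k<N}e^{2\gamma k\tau}\le C_P(\bm m)$. The errors $e_k=\|\bZ_k-\hX_{t_k}\|$ satisfy $e_0=0$ and $e_{k+1}\le(1+\gamma\tau)e_k+C\tau^{3/2}$. Hence $\bZ_N\to\hX_s$ in $L^2$.
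\end{proof}

\subsection{A duality inequality}\label{se:duality}

Let $\D$ be the closed subspace of those $\bZ\in L^2(\F_T)$ for which each $Z^i$ is $\G^i$-measurable. The orthogonal projection onto $\D$ is $\Pi\bZ=(\E[Z^i\,|\,\G^i])_{i=1}^n$. Writing $\ha_s=\ha(s,\hX_s)$, the definition \eqref{eq:Xhat} now reads
\begin{equation}\label{eq:ahat}
\ha_s=-D_pH(\hX_s,\Pi\bP_s),\qquad \bP_s:=DU(s,\hX_s).
\end{equation}
Define a progressive process $\bY$ on $[t,T]$ by
\begin{equation}\label{eq:Y}
\bY_s=\E\bigg[Dg(\hX_T)+\int_s^T\Big(Df(\hX_r)-D_xH(\hX_r,\bY_r)\Big)dr\,\bigg|\,\F_s\bigg].
\end{equation}
Since $D_xH(\bx,\cdot)$ is $\mu$-Lipschitz, the $k$th iterate of the right-hand side is $(\mu T)^k/k!$-Lipschitz for the norm $\sup_s\|\bY_s\|$. So there is a unique solution for which this norm is finite. Set
\begin{equation}\label{eq:eps}
\eps(s)=\frac\Lambda2\int_s^T\|\bY_r-\Pi\bP_r\|^2\,dr.
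\end{equation}

\begin{lemma}\label{lem:duality}
For every $s\in[t,T]$, $\bh\in L^2(\F_s)$ and open-loop control $\ba$,
\begin{equation}\label{eq:duality}
J_s(\hX_s+\bh,\ba)\ge J_s(\hX_s,\ha)+\langle\bY_s,\bh\rangle-\eps(s).
\end{equation}
\end{lemma}

\begin{proof}
Let $\bX$ be the state controlled by $\ba$ from $\hX_s+\bh$, and let $\Delta_r=\bX_r-\hX_r=\bh+\int_s^r(\ba_u-\ha_u)du$. Omitting time indices, the definition of $H$ and its concavity in $\bx$ give
\[
L(\bX,\ba)\ge-\ba\cdot\bY-H(\bX,\bY)\ge-\ba\cdot\bY-H(\hX,\bY)-D_xH(\hX,\bY)\cdot\Delta.
\]
On the other hand, \eqref{eq:ahat} and Taylor's formula for $H(\hX,\cdot)$ at $\Pi\bP$ give
\[
L(\hX,\ha)=-\ha\cdot\Pi\bP-H(\hX,\Pi\bP)\le-\ha\cdot\bY-H(\hX,\bY)+\frac\Lambda2|\bY-\Pi\bP|^2.
\]
Subtract, and use the convexity of $f$ and $g$, to get
\begin{align*}
J_s(\hX_s+\bh,\ba)-J_s(\hX_s,\ha)\ge{}&\langle Dg(\hX_T),\Delta_T\rangle+\int_s^T\langle Df(\hX_r)-D_xH(\hX_r,\bY_r),\Delta_r\rangle\,dr\\
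&-\int_s^T\langle\bY_r,\ba_r-\ha_r\rangle\,dr-\eps(s).
\end{align*}
Insert the formula for $\Delta$. By Fubini's theorem, the adaptedness of $\ba-\ha$ and \eqref{eq:Y}, the first line of the right-hand side equals $\langle\bY_s,\bh\rangle+\int_s^T\langle\bY_r,\ba_r-\ha_r\rangle dr$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{se:proof}

The first two inequalities hold because $\ha\in\ad\subset\sA$. Taking $s=t$ and $\bh=0$ in \eqref{eq:duality} shows that
\begin{equation}\label{eq:gap}
n\big(\sJ(t,\bm m,\ha)-\cv(t,\bm m)\big)\le\eps(t).
\end{equation}
It remains to prove $\eps(t)\le n\sR(t,\bm m)$. We use the seminorm $[\bZ]:=\|\bZ-\Pi\bZ\|=\mathrm{dist}(\bZ,\D)$.

\medskip\noindent\textbf{Step 1: eliminating the value function.}
Minimize \eqref{eq:duality} over $\ba$, and apply \eqref{eq:ol} on both sides. Since $DU(s,\cdot)$ is $C_S$-Lipschitz,
\[
\langle\bY_s,\bh\rangle-\eps(s)\le\E\big[U(s,\hX_s+\bh)-U(s,\hX_s)\big]\le\langle\bP_s,\bh\rangle+\frac{C_S}2\|\bh\|^2.
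\]
Optimizing over $\bh\in L^2(\F_s)$ yields $\|\bY_s-\bP_s\|^2\le2C_S\eps(s)$. By Pythagoras,
\[
\|\bY_s-\Pi\bP_s\|^2=[\bY_s]^2+\|\Pi(\bY_s-\bP_s)\|^2\le[\bY_s]^2+2C_S\eps(s).
\]
Substitute this into \eqref{eq:eps}. Gronwall's inequality gives
\begin{equation}\label{eq:step1}
\eps(t)\le\frac\Lambda2\,e^{\Lambda C_S(T-t)}\int_t^T[\bY_s]^2\,ds.
\end{equation}

\medskip\noindent\textbf{Step 2: the distance from $\bY$ to $\D$.}
Because the $\G^i$ are independent, $\E[Z^i\,|\,\F_s]=\E[Z^i\,|\,\xi^i,(W^i_r)_{r\le s}]$ for $\bZ\in\D$. Thus $\E[\,\cdot\,|\,\F_s]$ is a contraction mapping $\D$ into itself, and so it does not increase $[\,\cdot\,]$. Also $D_xH(\hX_r,\Pi\bY_r)\in\D$, whence $[D_xH(\hX_r,\bY_r)]\le\mu[\bY_r]$. Therefore \eqref{eq:Y} implies
\[
[\bY_s]\le[Dg(\hX_T)]+\int_s^T[Df(\hX_r)]\,dr+\mu\int_s^T[\bY_r]\,dr.
\]
By Gronwall's inequality and then Cauchy-Schwarz,
\begin{equation}\label{eq:step2}
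[\bY_s]^2\le(1+T-t)\,e^{2\mu(T-t)}\bigg([Dg(\hX_T)]^2+\int_s^T[Df(\hX_r)]^2\,dr\bigg).
\end{equation}

\medskip\noindent\textbf{Step 3: the Poincar\'e inequality.}
The vector $(\widehat X^j_r)_{j\ne i}$ is independent of $\G^i$. As a marginal of $\hX_r$, it satisfies the Poincar\'e inequality with constant $C_P(\bm m)$. Apply this to each coordinate of $D_if$, with $\widehat X^i_r$ frozen, and sum over $i$:
\[
[Df(\hX_r)]^2\le C_P(\bm m)\sum_{i=1}^n\sum_{j\ne i}\E|D_{ij}f(\hX_r)|^2=2n^2C_P(\bm m)\sum_{i<j}\E|D_{ij}F(\hX_r)|^2.
\]
The same holds for $g$ and $G$ at time $T$. Insert these bounds into \eqref{eq:step2} and integrate over $s$, using $\int_t^T\!\int_s^T\psi(r)\,dr\,ds=\int_t^T(r-t)\psi(r)\,dr$. Then \eqref{eq:step1} becomes $\eps(t)\le n\sR(t,\bm m)$. \qed

\begin{remark}
The proof also compares trajectories. Suppose, as in \cite{JL}, that $L^i(x,a)-\frac{C_L}{2}|a|^2$ is convex for each $i$ and some $C_L>0$. Then $J_t(\bm\xi,\cdot)$ is strongly convex, and it has a minimizer $\ba^*$ with state $\bX^*$. By \eqref{eq:duality},
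\[
\frac{C_L}{2}\int_t^T\|\ha_s-\ba^*_s\|^2\,ds\le J_t(\bm\xi,\ha)-J_t(\bm\xi,\ba^*)\le\eps(t)\le n\sR(t,\bm m).
\]
Hence
\[
\frac1n\sum_{i=1}^n\E\sup_{s\in[t,T]}|\widehat X^i_s-X^{*,i}_s|^2\le\frac{2(T-t)}{C_L}\,\sR(t,\bm m).
\]
This is an estimate of the same kind as \cite[Theorem 4.8]{JL}. Its constant is different, and it needs no transport inequality for $\bm m$.
\end{remark}

\end{document}
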